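\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{question}[theo]{Question}
\newtheorem{Rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\Bary}{\operatorname{Bar}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Lk}{\operatorname{Lk}}

\title{Viro's theorem fails for T-manifolds of higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brugall\'e, L\'opez de Medrano and Rau asked whether a T-manifold built on a convex triangulation is always isotopic to a real algebraic complete intersection with the same Newton polytope. We show that the answer is negative in every codimension $k\geq2$.

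For every $n\geq3$, we construct T-manifolds of codimension $2$ and degree $d$ in $\R P^n$ whose realization as complete intersections requires degree at least $c_nd^{1+1/n}$. For $n$ large, $2\leq k\leq n-3$ and $d\geq n^2$, we construct T-manifolds of codimension $k$ and degree $d$ that are not even homotopy equivalent to a real complete intersection of $k$ hypersurfaces of degree at most $d$. All our triangulations are convex and unimodular.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Combinatorial patchworking turns a triangulation of a lattice polytope, with signs on its vertices, into a piecewise linear hypersurface of a real toric variety. Its importance comes from Viro's theorem \cite{Viro}: if the triangulation is convex, this T-hypersurface is isotopic to a real algebraic hypersurface with the given Newton polytope. Sturmfels \cite{Sturmfels} and Bihan \cite{Bihan} extended the theorem to complete intersections, by means of mixed subdivisions.

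A second extension of the construction is based on real phase structures, introduced by Renaudineau and Shaw \cite{RS} and developed in \cite{RRS1,RRS2}. Brugall\'e, L\'opez de Medrano and Rau \cite{BLR} associate a T-manifold of codimension $k$ with each real phase structure on the $k$-skeleton of a unimodular triangulation of a smooth polytope $\Delta$. These manifolds behave like real complete intersections of $k$ hypersurfaces with Newton polytope $\Delta$. Their Betti numbers modulo $2$ are bounded by sums of Hodge numbers of such a complete intersection, and their Euler characteristic is its signature. The analogue of Viro's theorem was left open.

\begin{question}[{\cite[Section 1.1]{BLR}}]\label{question}
Suppose that the triangulation is convex. Is every T-manifold isotopic to the real part of a complete intersection of hypersurfaces with Newton polytope $\Delta$?
\end{question}

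The earlier results that we know are all positive. Rau, Renaudineau and Shaw \cite{RRS2} proved that a patchwork describes the real fibers of a family with non-singular tropical limit, provided that the real phase structure comes from that family. Pasquereau \cite{Pasquereau} constructed T-manifolds of codimension $2$ from two sign distributions and a locally acyclic orientation of the edges. He proved that they are algebraic when the triangulation is convex and the orientation is globally acyclic, and obtained in this way maximal curves in $\R P^3$. Non-algebraic patchworks have been sought by dropping convexity instead, see \cite{IS,BB}.

In this paper we answer Question \ref{question} negatively in every codimension $k\geq2$. We work with the simplex $\Delta=d\Delta_n$, so that T-manifolds lie in $\R P^n$.

\begin{defi}
A \textbf{real complete intersection} of codimension $k$ and degree at most $D$ is the common zero set $Y\subset\R P^n$ of $k$ real forms of degrees at most $D$ whose differentials are linearly independent at every point of $Y$.
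\end{defi}

No condition is imposed at non-real points, and the degrees need not be equal. Our first result applies already to curves in $\R P^3$. It shows that Viro's theorem cannot be restored by multiplying the degree by a constant.

\begin{theo}\label{thmA}
For every $n\geq3$ there is $c_n>0$ such that, for all sufficiently large $d$, the standard convex unimodular triangulation of $d\Delta_n$ carries a T-manifold $X$ of codimension $2$ with the following property. If $Y$ is a real complete intersection of codimension $2$ and degree at most $D$, and the pairs $(\R P^n,X)$ and $(\R P^n,Y)$ are homeomorphic, then
\[ D\geq c_n\,d^{\,1+1/n}.\]
\end{theo}

In high dimension the failure does not depend on the embedding.

\begin{theo}\label{thmB}
There is an integer $n_0$ with the following property. Let
\[ n\geq n_0,\qquad 2\leq k\leq n-3,\qquad d\geq n^2 .\]
Then some convex unimodular triangulation of $d\Delta_n$ carries a T-manifold of codimension $k$ that is not homotopy equivalent to any real complete intersection of codimension $k$ and degree at most $d$ in $\R P^n$.
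\end{theo}

For $k=2$, the examples of Theorem \ref{thmB} belong to the class studied in \cite{Pasquereau}.

\begin{coro}\label{coroC}
In the realizability theorem of \cite{Pasquereau}, global acyclicity of the orientation cannot be weakened to local acyclicity, even if one only asks for a homotopy equivalence.
\end{coro}

A real phase structure on one simplex is an oriented matroid \cite{RRS1}, and such a matroid need not be realizable. This is not the source of our examples. All the structures we use are given by vector configurations on each simplex, and the obstructions are global.

For Theorem \ref{thmA}, we show that every sufficiently thick framed submanifold of codimension $2$ can be patchworked. We apply this to a coil with about $d^2$ turns, surrounded by about $d^{n-1}$ rings. A pair of equations would provide a Seifert hypersurface with total Betti number $O(D^n)$, whereas an infinite cyclic cover shows that this number is at least of order $d^{n+1}$. The example is inspired by the known fact that linking numbers of thick links in $\R^3$ can grow like the volume to the power $4/3$ \cite{CKS}.

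Theorem \ref{thmB} is proved by counting, as Goodman and Pollack \cite{GP} did for point configurations. We construct T-manifolds with many components whose torsion can be chosen independently, and we show that there are too few algebraic types to match all the choices.

\subsubsection*{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:atlas} recalls T-manifolds and constructs real phase structures from local vector configurations.
\item Section \ref{sec:two} treats codimension $2$ and proves Theorem \ref{thmA}.
\item Section \ref{sec:torsion} constructs components with prescribed torsion in any codimension.
\item Section \ref{sec:count} counts complete intersections and proves Theorem \ref{thmB} and Corollary \ref{coroC}.
\end{itemize}

\section{Patchworking from local vector configurations}\label{sec:atlas}

\subsection{Real phase structures and T-manifolds}

We follow \cite{BLR,Pasquereau}. Let $\Gamma$ be a unimodular triangulation of $\Delta=d\Delta_n$. We identify a simplex with its set of vertices when convenient. Orthants are indexed by $s\in\F_2^n$, the positive one being $s=0$.

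A \emph{$k$-real phase structure} $\E$ assigns to each $k$-simplex $\sigma$ an affine subspace $\E(\sigma)\subset\F_2^n$, whose direction is the orthogonal modulo $2$ of the edges of $\sigma$. It must satisfy the \emph{parity condition}: for every $(k+1)$-simplex $\tau$, each $s$ belongs to $\E(\sigma)$ for an even number of facets $\sigma$ of $\tau$.

The space $\R P^n$ is obtained by gluing copies $s(\Delta)$ of $\Delta$ along their boundaries. The \emph{T-manifold} $X_\E$ meets $s(\Delta)$ in a full subcomplex of the barycentric subdivision $\Bary(\Gamma)$. The vertices of this subcomplex are the barycenters of the simplices having a $k$-face $\sigma$ with $s\in\E(\sigma)$. By \cite[Proposition 4.11]{BLR}, $X_\E$ is a closed PL manifold of dimension $n-k$.

We only need to control the positive copy, which we identify with $\Delta$. A simplex is called \emph{active} if it has a $k$-face $\sigma$ with $0\in\E(\sigma)$. Thus $X_\E^+=X_\E\cap\Delta$ is spanned by the barycenters of the active simplices.

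\subsection{Vector atlases}

\begin{defi}
A \textbf{vector atlas} of rank $k$ on $\Gamma$ gives, for every $n$-simplex $T$, a map $c_T$ from the vertices of $T$ to $\R^k$, subject to the following condition. For every ordered simplex $(v_1,\dots,v_k)$ of $\Gamma$, the determinant $\det(c_T(v_1),\dots,c_T(v_k))$ is non-zero, and its sign is the same for all $T$ containing this simplex.
\end{defi}

When the $c_T$ are restrictions of a single map, the vectors are the coefficients of a system of Viro polynomials. This is the setting of \cite{BSS,Esterov}. In an atlas, only the signs of the determinants have to agree.

\begin{lemma}\label{atlas}
A vector atlas of rank $k$ defines a $k$-real phase structure by
\[ \E(\sigma)=\bigl\{s\ :\ 0\in\Conv\{(-1)^{s\cdot v}c_T(v):v\in\sigma\}\bigr\},\qquad T\supset\sigma .\]
A face $\tau$ of $T$ is active if and only if $0\in\Conv c_T(\tau)$.
\end{lemma}

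\begin{proof}
Let $\sigma=[v_0,\dots,v_k]$. By Cramer's rule there is, up to scaling, one relation $\sum\lambda_ic_T(v_i)=0$. All $\lambda_i$ are non-zero, and the signs of the $\lambda_i/\lambda_0$ do not depend on $T$. We have $s\in\E(\sigma)$ exactly when $(-1)^{s\cdot(v_i-v_0)}$ is the sign of $\lambda_i/\lambda_0$ for all $i$. The vectors $v_i-v_0$ are independent modulo $2$ by unimodularity. Hence $\E(\sigma)$ is a non-empty affine subspace with the required direction.

Let $\tau\subset T$ be a $(k+1)$-simplex and fix $s$. Consider the affine map sending each vertex $v$ of $\tau$ to $(-1)^{s\cdot v}c_T(v)$. It has no zero on the faces of dimension less than $k$. If it vanishes on a facet, it is bijective on the affine span of that facet, since the coefficients of the relation have non-zero sum. Its zero set is then a line transverse to the facet, and this line meets exactly two facets of $\tau$. This proves the parity condition. The last assertion is Carath\'eodory's theorem.
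\end{proof}

\begin{lemma}\label{zeroset}
Let $U'$ be a union of $n$-simplices that contains all active simplices. Suppose that the maps $c_T$, for $T\subset U'$, are restrictions of one map, and let $\hat g\colon U'\to\R^k$ be its piecewise affine extension. Then some homeomorphism of $\Delta$, equal to the identity on the non-active simplices, sends $X_\E^+$ onto $\hat g^{-1}(0)$.
\end{lemma}

\begin{proof}
If $\tau$ is active, the zero set crosses one of its $k$-faces transversally at a relatively interior point. So it contains a point $b_\tau$ in the relative interior of $\tau$. Move the barycenter of each active $\tau$ to $b_\tau$, and extend linearly on $\Bary(\Gamma)$. This homeomorphism sends $X_\E^+$ into $\hat g^{-1}(0)$. Conversely, a zero in $\tau$ other than $b_\tau$ lies on a segment from $b_\tau$ to a zero in $\partial\tau$. It belongs to the image by induction on $\dim\tau$.
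\end{proof}

\subsection{Two convex triangulations}\label{sec:triang}

The \emph{standard triangulation} of $\R^m$ is cut out by the hyperplanes $z_l-z_i\in\Z$, where $0\leq i<l\leq m$ and $z_0=0$. Its maximal simplices are the unimodular simplices
\[ [v,\ v+e_{\pi(1)},\ \dots,\ v+e_{\pi(1)}+\dots+e_{\pi(m)}],\qquad v\in\Z^m,\ \pi\in S_m .\]
Each vertex lies in $(m+1)!$ of them. The \emph{color} of a vertex is the residue in $\{0,\dots,m\}$ of $z_1+\dots+z_m$ modulo $m+1$. Every maximal simplex has one vertex of each color. The triangulation is convex: it is induced by the heights $\nu_0=\sum_{i<l}(z_l-z_i)^2$, as one sees by replacing each square with its piecewise linear interpolation at the integers.

Write $\Delta=\{x_0+\dots+x_n=d,\ x_i\geq0\}$. In the lattice coordinates $z_i=x_1+\dots+x_i$, it is the simplex $0\leq z_1\leq\dots\leq z_n\leq d$. It inherits a convex unimodular triangulation, which is the standard triangulation of Theorem \ref{thmA}.

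For Theorem \ref{thmB} we use a floor triangulation of the kind considered by Itenberg and Viro \cite{IV}. For $0\leq j\leq d-2$ and $1\leq i\leq n$, put
\begin{align*}
F_{i,j}&=\Delta\cap\{x_0=j,\ x_l=0\text{ for }l>i\},\\
F'_{i,j}&=\Delta\cap\{x_0=j+1,\ x_l=0\text{ for }1\leq l<i\}.
\end{align*}
These simplices have dimensions $i-1$ and $n-i$. They are subcomplexes of the standard triangulation, which induces on them their own standard triangulations.

\begin{lemma}\label{floor}
There is a convex unimodular triangulation of $\Delta$ that contains, for all $i$ and $j$, the join of the standard triangulations of $F_{i,j}$ and $F'_{i,j}$.
\end{lemma}

\begin{proof}
Use the heights
\[ x_0^2-\varepsilon_1x_0\sum_{l=1}^n l\,x_l+\varepsilon_2\nu_0,\qquad 0<\varepsilon_2\ll\varepsilon_1\ll1 .\]
The three terms subdivide $\Delta$ successively \cite[Section 2.3]{DRS}. The first cuts it into the slabs $j\leq x_0\leq j+1$. The last slab is a unimodular simplex.

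On any other slab the second term is, up to an affine function and a positive factor, $0$ on the lower floor and $-\sum l\,x_l$ on the upper floor. The affine function
\[ \sum_{l>i}(i-l)x_l-i(d-j-1)(x_0-j) \]
is at most these heights, with equality exactly on $F_{i,j}\cup F'_{i,j}$. So the slab, which is combinatorially a prism, gets its staircase triangulation by the $n$ joins $F_{i,j}*F'_{i,j}$.

The third term subdivides each join as the join of the two standard triangulations. The tangent lattices of the two factors generate the lattice of a floor, and the floors are at lattice distance one. The resulting simplices are therefore unimodular.
\end{proof}

Finally, we will use the following bound.

\begin{theo}[Milnor, {\cite[Theorem 3]{Milnor}}]\label{milnor}
A subset of $\R^m$ defined by non-strict polynomial inequalities whose degrees add up to $e$ has total Betti number at most $(e+2)^m$, over any field.
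\end{theo}

\section{T-manifolds of codimension 2}\label{sec:two}

In this section $n\geq3$ is fixed, $\Gamma$ is the standard triangulation, and distances are measured in the coordinates $z_i$. We denote by $\DD$ the closed unit disk of $\C=\R^2$.

\subsection{Patchworking thick submanifolds}

\begin{defi}
Let $A\geq1$ and let $Z$ be a closed smooth $(n-2)$-manifold, possibly disconnected. An \textbf{$A$-tube} is a smooth embedding $\Phi\colon Z\times\DD\to\R^n$ such that the following are bounded in norm by $A$:
\begin{itemize}
\item the derivative of $\Phi$ in the direction of $\DD$;
\item the first and second derivatives of $g=\mathrm{pr}_{\DD}\circ\Phi^{-1}$ on the image of $\Phi$.
\end{itemize}
\end{defi}

\begin{prop}\label{thick}
There is $L=L(n,A)$ with the following property. Let $\Phi$ be an $A$-tube with image $U$, such that the dilation $LU$ lies in the interior of $\Delta$. Then there are a $2$-real phase structure $\E$ on $\Gamma$ and a homeomorphism of $\Delta$, fixing $\partial\Delta$ pointwise, that sends $X_\E^+$ onto $L\,\Phi(Z\times0)$.
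\end{prop}

\begin{proof}
Rescale $\Gamma$ by $1/L$, so that its simplices have diameter at most $h=\sqrt n/L$. Assume $Ah\leq1/16$. The boundary of $U$ is $\{|g|=1\}$. Hence a simplex that meets $\{|g|\leq1/2\}$ lies in $U$, and $g$ varies by at most $1/16$ on it.

Let $W$ be the set of vertices in $\{|g|\leq1/2\}$. Perturb $g|_W$ slightly to a map $c\colon W\to\R^2$ with pairwise independent values. Let $U'$ be the union of the $n$-simplices with all vertices in $W$, and let $\hat g$ be the piecewise affine extension of $c$ to $U'$. The simplices have finitely many shapes. So, for a small enough perturbation, Taylor's formula gives on each simplex of $U'$
\begin{equation}\label{approx}
|\hat g-g|\leq1/8,\qquad \|D\hat g-Dg\|\leq C_nAh ,
\end{equation}
where $C_n$ depends only on $n$. We choose $L$ so that also $C_nA^2h\leq1/2$.

\emph{The atlas.} Fix a total order on the vertices outside $W$. For $T\subset U'$, set $c_T=c|_T$. For any other $n$-simplex $T$, the vectors $c(w)$, $w\in T\cap W$, lie in an open half-plane. Indeed, if there are such vectors, then $T\subset U$ has a vertex $o$ with $|g(o)|>1/2$, and they are all within $1/8$ of $g(o)$. Set $c_T=c$ on $T\cap W$. Give the other vertices of $T$ vectors in the same half-plane, placed counterclockwise after all the $c(w)$ and in the fixed order.

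On an edge with both ends in $W$, the determinant does not depend on $T$. It is positive on $(w,o)$ for $w\in W$ and $o\notin W$, and on $(o,o')$ for $o<o'$ outside $W$. So we have a vector atlas. By Lemma \ref{atlas}, no face of an $n$-simplex outside $U'$ is active. Lemma \ref{zeroset} then identifies $X_\E^+$ with $\hat g^{-1}(0)$, by a homeomorphism that fixes $\partial\Delta$.

\emph{The zero set.} By \eqref{approx}, the zeros of $\hat g$ lie in $\{|g|\leq1/8\}$. The set $\{|g|\leq1/4\}$ lies in the interior of $U'$. For $a\in Z$, the map
\[ z\longmapsto z-\hat g(\Phi(a,z))=(g-\hat g)(\Phi(a,z)) \]
sends $\frac14\DD$ into itself and is $\frac12$-Lipschitz. It has a unique fixed point $z(a)$, which depends continuously on $a$. Thus $\hat g^{-1}(0)$ is the graph of $z(\cdot)$. The homeomorphism $(a,z)\mapsto(a,z+(1-|z|)z(a))$ of $Z\times\DD$ fixes the boundary and sends $Z\times0$ onto this graph.
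\end{proof}

The point of the proof is that $g$ is never extended to the complement of the tube.

\subsection{A coil and its rings}

Let $Z_0=S^1$ if $n=3$, and $Z_0=S^1\times S^{n-3}$ if $n\geq4$. Let $\theta\colon Z_0\to\R/\Z$ be the first projection. Since $Z_0$ embeds as a hypersurface of $\R^{n-1}$, we can fix a smooth embedding $\Phi_0\colon Z_0\times4\DD\to\R^n$. We also fix an open ball $B$ containing its image. Finally, we fix a smooth embedding $\iota\colon[0,1]^{n-2}\to Z_0$, put $Q=[0,1]^{n-2}\times[0,1]$, and define an embedding
\[ \Psi\colon S^1\times Q\to\R^n,\qquad \Psi(\omega,(u,\rho))=\Phi_0(\iota(u),(2+\rho)\omega). \]
Let $r\geq2$ be an even integer and put $p=4r^2$.

\subsubsection*{The coil}
The square grid $\{0,\dots,2r-1\}^2\subset\C$ has a Hamiltonian cycle. Parametrize it at unit speed by $\beta_0\colon\R/p\Z\to\C$, with the grid points at integer times. Fix a smooth non-decreasing function $\psi\colon\R\to\R$ that vanishes near $0$ and satisfies $\psi(t+1)=\psi(t)+1$. The map $\beta=\beta_0\circ\psi$ is smooth, and its first two derivatives are bounded independently of $r$. Moreover
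\[ |\beta|<3r,\qquad |\beta(t+j)-\beta(t)|\geq1/2\quad\text{for }j\in\Z\setminus p\Z .\]
Indeed, points on consecutive edges with the same fractional parameter are at distance at least $1/\sqrt2$, and non-consecutive edges are at distance at least $1$.

Let $Z_1=\{(a,t)\in Z_0\times\R/p\Z:\theta(a)=t\bmod1\}$. It is a \emph{connected} $p$-fold cover of $Z_0$. The map
\[ Z_1\times\DD\to\R^n,\qquad((a,t),z)\longmapsto r\,\Phi_0\Bigl(a,\frac{\beta(t)+z/5}{4r}\Bigr) \]
is an embedding with image in $r\Phi_0(Z_0\times\DD)$. The image of $Z_1\times0$ is the \emph{coil}.

\subsubsection*{The rings}
Fix a round $(n-3)$-sphere $\Sigma$ with a tubular neighborhood $\Sigma\times\DD$ in the interior of $Q$. For $n=3$, $\Sigma$ consists of two points. Divide $Q$ into $r^{n-1}$ cubes $Q_i$ of side $1/r$. Let $\Sigma_i\subset Q_i$ be the homothetic copy of $\Sigma$, with its tubular neighborhood. The \emph{rings} are the submanifolds $r\Psi(S^1\times\Sigma_i)$.

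\smallskip
Let $\mathcal L_r\subset rB$ be the union of the coil and the rings.

\begin{lemma}\label{bounded}
The tubular neighborhoods above form an $A$-tube around $\mathcal L_r$, with $A$ independent of $r$.
\end{lemma}

\begin{proof}
They are pairwise disjoint. In the derivative along $\DD$, the factors $r$ and $1/r$ cancel. Near the coil,
\[ g(x)=20\,r\,\zeta(x/r)-5\,\beta(t(x/r)), \]
where $(a,\zeta)=\Phi_0^{-1}$ and $t$ is a local lift of $\theta\circ a$. Near a ring, $g(x)=g_0(r\,\xi(x/r)-v)$. Here $\xi$ is the $Q$-component of $\Psi^{-1}$, $v$ is an integer vector, and $g_0$ is the fixed projection $\Sigma\times\DD\to\DD$. The first two derivatives of both expressions are bounded independently of $r$.
\end{proof}

\subsection{A lower bound on the degree}

\begin{prop}\label{obstruction}
Let $Y\subset\R P^n$ be a real complete intersection of codimension $2$ and degree at most $D$. Suppose that $(\Omega,\Omega\cap Y)$ is homeomorphic to $(rB,\mathcal L_r)$ for some open set $\Omega\subset\R P^n$. Then
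\[ 2r^{n+1}\leq(6D+2)^n .\]
\end{prop}

\begin{proof}
Let $f_1,f_2$ be the equations of $Y$, and let $\widetilde Y$ be their zero set in the unit sphere $S^n$. The ball $\Omega$ lifts to $S^n$, and we identify one lift with $rB$. Put $M=S^n\setminus\widetilde Y$ and
\[ \varphi=\frac1{2\pi}\arg(f_1+if_2)\colon M\to\R/\Z .\]
The \emph{winding number} of a loop in $M$ is the degree of $\varphi$ on it. Let
\[ \widehat M=\{(x,t)\in M\times\R:\varphi(x)=t\bmod1\} \]
be the associated infinite cyclic cover, with deck transformation $\tau(x,t)=(x,t+1)$.

\emph{Step 1: winding numbers.} A meridian of $\mathcal L_r$ has winding number $\pm1$. Indeed, it generates the first homology group of the complement of $\mathcal L_r$ in a product chart. That complement also contains a small smooth meridian of $\widetilde Y$, whose winding number is $\pm1$ because $df_1$ and $df_2$ are independent.

The coil is connected. So its meridians, oriented by $\DD$, all have the same winding number. A disk $r\Phi_0(a\times2\DD)$ misses the rings and meets the coil in $p$ points, all with this orientation. Its boundary therefore has winding number $\pm p$. The set $Q^\circ=Q\setminus\bigcup_i\Sigma_i$ is connected. Hence all the circles $r\Psi(S^1\times u)$, $u\in Q^\circ$, have winding number $\pm p$.

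\emph{Step 2: periodic homology classes.} Group the small cubes into $q=r^{n-1}/2$ pairs of cubes with a common facet. In the interior of the $j$-th pair, join the two copies of $\Sigma$ by a smooth arc that crosses the common facet once, transversally, and whose interior $I_j$ lies in $Q^\circ$.

There is a map $S_j\colon S^{n-2}\to Q^\circ$ that crosses $I_j$ exactly once, transversally, misses the other arcs, and is such that $r\Psi(1,S_j)$ lifts to $\widehat M$. If $n\geq4$, take the boundary of the first cube of the pair, which is simply connected. If $n=3$, take a loop in the first cube that goes once around each of its two punctures. By Step 1, we can choose the two directions so that the winding numbers cancel. Let $\widehat S_j$ be a lift.

The annulus $r\Psi(S^1\times I_j)$ is closed in $M$, since its two boundary circles lie on rings. By Step 1, its preimage in $\widehat M$ has exactly $p$ components, permuted cyclically by $\tau$. We obtain $pq$ properly embedded locally flat surfaces in $\widehat M$. Each of the cycles
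\[ \tau^i\widehat S_j,\qquad 0\leq i<p,\quad1\leq j\leq q, \]
crosses one of these surfaces once and misses the others, and different cycles cross different surfaces. Their classes in $H_{n-2}(\widehat M;\F_2)$ are thus linearly independent.

The rotation $r\Psi(\omega,S_j)$, $\omega\in S^1$, lifts to a homotopy from $\widehat S_j$ to $\tau^{\pm p}\widehat S_j$. So all these classes are fixed by $\tau^p$.

\emph{Step 3: a Seifert hypersurface.} Let $t_0\in\R$ represent a regular value of $\varphi$, and let $V\subset M$ be its fiber. Then $\widehat M$ is the union of $\{t\leq t_0\}$ and $\{t\geq t_0\}$, which meet in a bicollared copy of $V$. A class fixed by $\tau^p$ can be represented in either half, by translating a cycle far enough. By the Mayer--Vietoris sequence, it comes from $V$. Hence
\[ \dim H_{n-2}(V;\F_2)\geq pq=2r^{n+1}. \]

On the sphere, $V$ is defined by the vanishing of one linear combination of $f_1,f_2$ and the positivity of another. Stereographic projection from a point of $\widetilde Y$ identifies it with a set $\{P_1=0,\ P_2>0\}\subset\R^n$, where $\deg P_i\leq2D$. Every compact subset of $V$ lies in one of the sets $\{P_1\geq0,\ -P_1\geq0,\ P_2\geq\delta\}$ with $\delta>0$. By Theorem \ref{milnor} and a direct limit, the total Betti number of $V$ is at most $(6D+2)^n$.
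\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $A$ from Lemma \ref{bounded} and $L=L(n,A)$ from Proposition \ref{thick}. There is $c>0$, depending only on $n$, such that for large $d$ the interior of $d\Delta_n$ contains a translate of $LrB$ with $r$ even and $r\geq cd$. Proposition \ref{thick} gives a T-manifold $X$ that meets some open ball of $\R P^n$ in a pair homeomorphic to $(rB,\mathcal L_r)$. If $(\R P^n,X)$ is homeomorphic to $(\R P^n,Y)$, Proposition \ref{obstruction} gives $2(cd)^{n+1}\leq(6D+2)^n$.
\end{proof}

The parts of $X$ in the other orthants play no role in this argument.

\section{Components with prescribed torsion}\label{sec:torsion}

\subsection{Independent modifications of a real phase structure}

Let $\Gamma$ be any unimodular triangulation of $\Delta$, and let $2\leq k\leq n-3$. Suppose that we are given disjoint sets of vertices $V_1,\dots,V_{k-1}$, none of which contains two adjacent vertices. The remaining vertices are called \emph{ordinary}, and we fix a total order on them.

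A \emph{core} is a simplex consisting of one vertex from each $V_i$. An $n$-simplex contains at most one core. All vertices of the link $\Lk(\gamma)$ of a core $\gamma$ are ordinary. A set $K$ of vertices of $\Lk(\gamma)$ is a \emph{lower set} if, whenever $w'<w$ are adjacent in $\Lk(\gamma)$ and $w\in K$, we have $w'\in K$.

We denote by $[K]$ the full subcomplex of $\Lk(\gamma)$ on $K$. A simplex $\rho\in\Lk(\gamma)$ is \emph{mixed} if it has vertices both in $K$ and outside $K$. Let $X(\gamma,K)$ be the full subcomplex of $\Bary(\Gamma)$ on the barycenters of the simplices $\gamma\cup\rho$ with $\rho$ mixed.

\begin{prop}\label{cores}
Choose an arbitrary lower set $K_\gamma$ for every core $\gamma$. There is a $k$-real phase structure $\E$ such that each $X(\gamma,K_\gamma)$ is a union of connected components of $X_\E^+$.
\end{prop}

\begin{proof}
Write $\R^k=\R^{k-2}\times\R\times\R$. Choose vectors $u_1,\dots,u_{k-1}$ that span $\R^{k-2}$ and have sum zero. Any $k-2$ of them form a basis. Set
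\[ c(v)=(u_i,0,0)\quad(v\in V_i),\qquad c(w)=(y_w,1,t_w)\quad(w\text{ ordinary}), \]
where $t_w$ is strictly increasing in $w$.

Consider a simplex with $k$ vertices that contains no core. It has at least two ordinary vertices. Its determinant is a non-zero polynomial in the $y_w$: one can set two of them to zero and use the others to complete the $u_i$ that occur to a basis. We choose the $y_w$ so that all these determinants are non-zero.

If $T$ contains no core, set $c_T=c|_T$. Suppose that $T$ contains the core $\gamma=[v_1,\dots,v_{k-1}]$, with $v_i\in V_i$. As $K_\gamma$ is a lower set, there is a number $\theta_T$ such that the ordinary vertices $w$ of $T$ satisfy $t_w<\theta_T$ if $w\in K_\gamma$, and $t_w>\theta_T$ otherwise. Set $c_T=c$ on $T\setminus v_1$, and
\[ c_T(v_1)=(u_1,-\varepsilon,-\varepsilon\theta_T), \]
where $\varepsilon>0$ is small.

The determinants on simplices containing no core keep their signs. The other determinants are
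\[ \det\bigl(c_T(v_1),\dots,c_T(v_{k-1}),c_T(w)\bigr)=\kappa\,\varepsilon\,(t_w-\theta_T), \]
where $\kappa\neq0$ depends only on the $u_i$. This is seen by adding the columns of $v_2,\dots,v_{k-1}$ to the first. The sign depends only on whether $w\in K_\gamma$. We thus have a vector atlas, and we let $\E$ be its real phase structure.

We now find the active faces of an $n$-simplex $T\supset\gamma$. A non-trivial relation with non-negative coefficients $\lambda_i$ at the $v_i$ and $\lambda_w$ at the ordinary vertices reads
\[ \sum_i\lambda_iu_i=-\sum_w\lambda_wy_w,\qquad\sum_w\lambda_w=\varepsilon\lambda_1,\qquad\sum_w\lambda_w(t_w-\theta_T)=0 .\]
If $\lambda_1=0$, all coefficients vanish. So we may take $\lambda_1=1$. The first two equations then give $\lambda_i=1+O(\varepsilon)>0$ for all $i$. The last two show that the ordinary vertices with $\lambda_w>0$ form a mixed simplex. Conversely, on a mixed simplex the last two equations have a non-negative solution, and the first then determines positive $\lambda_i$.

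So the active faces of $T$ are exactly the $\gamma\cup\rho$ with $\rho$ mixed. Every active face or coface of such a simplex lies in an $n$-simplex containing $\gamma$, and therefore has the same form. Hence $X(\gamma,K_\gamma)$ is open and closed in $X_\E^+$.
\end{proof}

\begin{lemma}\label{summand}
The group $H_1([K];\Z)$ is a direct summand of $H_1(X(\gamma,K);\Z)$.
\end{lemma}

\begin{proof}
The link $\Lk(\gamma)$ is a ball or a sphere of dimension $n-k+1\geq4$, so its first and second homology groups vanish. Its barycentric subdivision is the union of two full subcomplexes: $R$, on the simplices that meet $K$, and $R'$, on those that have a vertex outside $K$. The complex $R$ deformation retracts onto $[K]$, and $R\cap R'$ is isomorphic to $X(\gamma,K)$. The Mayer--Vietoris sequence gives $H_1(R\cap R')\cong H_1(R)\oplus H_1(R')$.
\end{proof}

\subsection{Small lower sets with large torsion}

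In the standard triangulation of $\R^4$, call a set of vertices a lower set if, together with a vertex, it contains all adjacent vertices of smaller color. The next lemma uses the familiar method of producing torsion by repeated doubling, see for instance \cite{Newman}.

\begin{lemma}\label{gadget}
There is a constant $C$ with the following property. For all integers $\ell\geq1$ and $1\leq m<2^\ell$, every translate of the box $[0,C]^3\times[0,C\ell]$ contains a lower set $K$ such that $H_1([K];\Z)$ has an element of order $m$.
\end{lemma}

\begin{proof}
Let $\Lambda=\alpha\cup\beta$ be an oriented two-component PL unlink in $\R^3$. Let $H$ be the handlebody obtained by joining regular neighborhoods of $\alpha$ and $\beta$ by an unknotted tube, so that $H_1(H)=\Z\alpha\oplus\Z\beta$. For $e\in\{0,1\}$, $H$ contains an unlink $\Lambda_e$ whose components have classes $2\alpha+e\beta$ and $\beta$. To see this, take the $(2,1)$-cable of $\alpha$, which is unknotted, and a zero-framed parallel of $\beta$. If $e=1$, band the cable through the tube to a second such parallel.

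We define three compact polyhedra in $\R^3\times[0,1]$, called blocks. The block $G_e$ is the union of $\Lambda\times[0,\frac12]$, of $H\times\frac12$, and of the trace over $[\frac12,1]$ of a PL isotopy from $\Lambda_e$ to $\Lambda$. It deformation retracts onto $H$. The block $G_*$ is the union of $\Lambda\times[0,1]$ and a disk at level $\frac12$ that bounds $\alpha$ and misses $\beta$. Each block meets both ends of the slab in $\Lambda$.

Write $m=\sum_{j=1}^\ell e_j2^{\ell-j}$ with $e_j\in\{0,1\}$. Stack the blocks $G_*,G_{e_1},\dots,G_{e_\ell},G_*$ to obtain a polyhedron $P\subset\R^3\times[0,\ell+2]$. Denote by $\alpha_j,\beta_j$, for $0\leq j\leq\ell$, the curves at the successive interfaces. By the Mayer--Vietoris sequence, $H_1(P;\Z)$ contains the abelian group generated by these curves with the relations
\[ \alpha_0=0,\qquad\alpha_j=2\alpha_{j-1}+e_j\beta_{j-1},\qquad\beta_j=\beta_{j-1},\qquad\alpha_\ell=0 .\]
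This group is $\Z/m$.

We claim that $P$ is a retract of its $\eta$-neighborhood in $\R^4$, for some $\eta>0$ independent of $m$ and $\ell$. Fix a retraction onto $\Lambda$ of a compact neighborhood $O\subset\R^3$. On $G\cup(O\times\{0,1\})$, where $G$ is a block, this retraction and the identity define a map to $G$. Since a polyhedron is an absolute neighborhood retract, the map extends to a neighborhood in the slab. These extensions agree near $P$ at the interfaces, and there are only three blocks. Beyond the two extreme ends we first project onto the end hyperplanes. This proves the claim.

Dilate $P$ by the factor $13/\eta$ and translate it arbitrarily, obtaining $P'$. Let $K$ be the smallest lower set that contains the vertices of all simplices meeting $P'$. Simplices have diameter at most $2$, and a path along which the color decreases has at most four edges. So $[K]$ contains $P'$ and lies within distance $12$ of it. Hence $P'$ is a retract of $[K]$, and $H_1(P')$ injects into $H_1([K])$. Finally, $K$ fits in a box of the stated size.
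\end{proof}

\section{Homotopy types of T-manifolds}\label{sec:count}

\subsection{The number of real complete intersections}

Put $N=\binom{n+d}n$. Counting the chambers of the discriminant by means of its degree, as in \cite{OK}, bounds the logarithm of the number of topological types by $N\log d$ times a factor depending on $n$. To treat all degrees at once we need to remove the factor $\log d$. We do so by choosing an extremal system in each chamber. Polynomials that maximize the distance to the discriminant were studied by Raffalli \cite{Raffalli}.

\begin{lemma}\label{count}
There is an absolute constant $C_0$ such that, for $2\leq k\leq n$ and $d\geq1$, the non-empty real complete intersections of codimension $k$ and degree at most $d$ in $\R P^n$ have at most $\exp(C_0Nn^2\log n)$ homeomorphism types.
\end{lemma}

\begin{proof}
There are at most $d^k\leq2^{kN}$ multidegrees, and we fix one. After a rotation and a scaling, we may assume $f_1(0,\dots,0,1)=1$. The systems $f=(f_1,\dots,f_k)$ with this normalization form an affine space, which we identify with $\R^\mu$. Here $\mu<kN$.

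\emph{Step 1: extremal systems.} For $x\in\R^n$, put $P_f(x)=f(2x,|x|^2-1)\in\R^k$ and
\[ h_0(f,x)=|P_f(x)|^{2k}+\det\bigl(DP_f(x)\,DP_f(x)^{T}\bigr). \]
This polynomial has degree at most $2k$ in $f$ and at most $4kd$ in $x$. By the normalization, it tends to infinity with $|x|$, locally uniformly in $f$. So $\delta_0(f)=\min_xh_0(f,x)$ is continuous. The map $x\mapsto[2x:|x|^2-1]$ is a local diffeomorphism onto $\R P^n$. Hence $\delta_0(f)>0$ exactly when $f$ defines a real complete intersection. By Ehresmann's theorem, the homeomorphism type is constant on each component of $\{\delta_0>0\}$.

Take $R$ distinct components. For $\eta>0$ and $a\in\R^\mu$ with $|a|<\eta$, set
\[ h(f,x)=h_0(f,x)-\eta(1+|f|^2)^{k+1}+\langle a,f\rangle,\qquad\delta(f)=\min_xh(f,x). \]
Then $\delta<\delta_0$, and $\delta\to-\infty$ as $|f|\to\infty$. Fix $\eta$ so small that, for all such $a$, $\delta$ takes a positive value on each of the $R$ components. It then has a local maximum in each of them.

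At a local maximum $f$, zero lies in the convex hull of the gradients $\partial_fh(f,x)$ at the minimizers $x$. Otherwise some direction would increase $h$ at all minimizers, and hence increase $\delta$. By Carath\'eodory's theorem, for some $r\leq kN$ there are $x^1,\dots,x^r\in\R^n$ and $t_1,\dots,t_r\in\R$ such that, with $u=\delta(f)$,
\begin{equation}\label{extremal}
h(f,x^i)=u,\quad\partial_xh(f,x^i)=0,\quad\sum_it_i^2=1,\quad\sum_it_i^2\,\partial_fh(f,x^i)=0 .
\end{equation}

\emph{Step 2: a generic choice of $a$.} Regard $a$ as a further unknown in \eqref{extremal}. Differentiating the first equations and averaging with the weights $t_i^2$ gives $du=\langle f,da\rangle$ on every smooth stratum of the solution set. So the projection of the solution set to the variables $(a,f,u)$ is a semialgebraic set that is generically tangent to a contact distribution of $\R^{2\mu+1}$. Its dimension is at most $\mu$. We can therefore fix $a$ so that, for every $r\leq kN$, only finitely many pairs $(f,u)$ occur in solutions of \eqref{extremal}.

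For each of our $R$ local maxima $f$, take the smallest $r$ for which \eqref{extremal} has a solution with this $f$ and $u=\delta(f)$. Let $\mathcal S_f$ be the set of those solutions. It is compact, since the $x^i$ are minimizers. It is open and closed in the set of all solutions, by the choice of $a$. The symmetric group $S_r$ acts freely on it: if two points $x^i$ coincided, we could merge them and decrease $r$.

\emph{Step 3: counting.} Fix $r$, and let $R_r$ be the number of our local maxima with this value of $r$. Let $\Theta$ be the sum of the squares of the equations \eqref{extremal}. This polynomial is $S_r$-invariant. Give weight $1$ to the $nr$ coordinates of the $x^i$, and weight $d$ to the other $\mu+r+1$ variables. Each equation has weighted degree at most $(6k+4)d\leq8kd$, so $\Theta$ has weighted degree at most $16kd$. Consider the invariant polynomial
\[ \Theta_\varepsilon=\Theta+\varepsilon\sum_yy^{18kd/\mathrm{weight}(y)}, \]
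where $y$ runs over all variables. Its partial derivatives have pure powers of the variables as their terms of highest weight. The quotient ring by these derivatives is thus spanned by at most $(18kd)^{nr}(18k)^{\mu+r+1}$ monomials. This also bounds the number of critical points.

Choose disjoint compact invariant neighborhoods of the sets $\mathcal S_f$, on which $S_r$ acts freely and on whose boundaries $\Theta>0$. For small $\varepsilon>0$, the minimum of $\Theta_\varepsilon$ on each neighborhood is attained in its interior. This gives an orbit of $r!$ critical points. Hence
\[ R_r\leq(18k)^{2kN}\,\frac{(18kd)^{nr}}{r!}. \]
For $y\geq m$ we have $\sum_{r\leq m}y^r/r!\leq(ey/m)^m$. Apply this with $y=(18kd)^n$ and $m=kN$, using $d^n/n!\leq N\leq(2d)^n$. We get
\[ R\leq\bigl(e\,(18k)^{n+2}\,n!\bigr)^{kN}. \]
Since $k\leq n$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

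Let $2\leq k\leq n-3$ and $d\geq n^2$, with $n$ large. The constants $c_1,c_2,c_3$ below are positive and absolute. We use the triangulation $\Gamma$ of Lemma \ref{floor}.

\subsubsection*{The cores}
For each even $j$ with $0\leq j\leq d/n$, write $F_j=F_{n-4,j}$ and $F'_j=F'_{n-4,j}$. These simplices have dimensions $n-5$ and $4$. Color the vertices of each of them as in Section \ref{sec:triang}. The simplex $F_j$ has $n-4\geq k-1$ colors.

For $1\leq i\leq k-1$, let $V_i$ be the set of vertices of color $i-1$ in the relative interiors of the $F_j$. No two vertices of $V_i$ are adjacent, since no edge joins two distinct even floors. Order the ordinary vertices by listing first those of the $F'_j$, by increasing color, and then all the others.

Each core lies in one of the $F_j$, and its link contains the standard triangulation of $F'_j$. A lower set in the sense of Lemma \ref{gadget} that lies in the relative interior of $F'_j$ is a lower set of this link.

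The interior lattice points of $F_j$ span a subcomplex with
\[ (d-j-n+4)^{n-5}\geq(1-2/n)^nd^{\,n-5}\geq d^{\,n-5}/16 \]
maximal simplices. Each contains a core, and a core lies in at most $(n-4)!$ of them. There are at least $d/(2n)$ values of $j$. So the number of cores is at least
\[ \frac{d^{\,n-4}}{32\,n\,(n-4)!}. \]

\subsubsection*{The choices}
The relative interior of $F'_j$ contains a cube of side $d/10$. For $\ell=\lfloor c_1d\rfloor$, it therefore contains at least $c_2d^3$ boxes as in Lemma \ref{gadget}, at mutual distance greater than $2$. A \emph{slot} is a pair formed by a core in $F_j$ and one of these boxes in $F'_j$. The number $M$ of slots satisfies
\begin{equation}\label{entropy}
\ell M\geq c_3\,\frac{d^{\,n}}{n\,(n-4)!}.
\end{equation}

Let $\mathcal P$ be the set of primes less than $2^\ell$. By Chebyshev's estimate, $|\mathcal P|\geq2^{3\ell/4}$ for large $n$. For each slot $\sigma$, with core $\gamma$, and each $p\in\mathcal P$, Lemma \ref{gadget} gives a lower set $K_{\sigma,p}$ in the box of $\sigma$ such that $H_1([K_{\sigma,p}];\Z)$ has $p$-torsion. By Lemma \ref{summand}, the first homology group of some component $Z_{\sigma,p}$ of $X(\gamma,K_{\sigma,p})$ has $p$-torsion. We fix these choices.

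Now assign an arbitrary prime $p(\sigma)\in\mathcal P$ to every slot. For a core $\gamma$, let $K_\gamma$ be the union of the $K_{\sigma,p(\sigma)}$ over the slots with core $\gamma$. No edge joins two boxes, so $X(\gamma,K_\gamma)$ is the disjoint union of the complexes $X(\gamma,K_{\sigma,p(\sigma)})$.

These complexes lie in the interior of $\Delta$. Indeed, $x_1,\dots,x_{n-4}$ are positive on $\gamma$, and $x_0,x_{n-4},\dots,x_n$ are positive on $K_\gamma$. Proposition \ref{cores} thus gives a T-manifold of codimension $k$ that has every $Z_{\sigma,p(\sigma)}$ as a connected component.

\subsubsection*{Comparison with complete intersections}
The complex $Z_{\sigma,p}\subset\Bary(\Gamma)$ has at most $E=3^{n+1}d^n$ edges. The order of the torsion subgroup of its first homology group divides a non-zero minor of its second boundary matrix. By Hadamard's inequality, this order is at most $3^{E/2}$, so it has at most $E$ prime factors. Consequently, for fixed $\sigma$, a given group is isomorphic to $H_1(Z_{\sigma,p};\Z)$ for at most $E$ primes $p$.

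Let $Y$ be a non-empty real complete intersection of codimension $k$ and degree at most $d$. Its preimage in $S^n\subset\R^{n+1}$ is defined by one inequality of degree at most $2d$. By Theorem \ref{milnor}, $Y$ has at most $(2d+2)^{n+1}$ components. So, for a fixed slot $\sigma$, the number of primes $p$ such that $Z_{\sigma,p}$ is homotopy equivalent to a component of $Y$ is at most
\[ (2d+2)^{n+1}E\leq(3d)^{2n+2}\leq2^{\ell/4}. \]
The last inequality holds for large $n$ because $n\leq\sqrt d$. It follows that a proportion at most $2^{-\ell M/2}$ of the assignments $\sigma\mapsto p(\sigma)$ gives a T-manifold homotopy equivalent to $Y$.

Since $d\geq n^2$, we have $N\leq e\,d^n/n!$. By Lemma \ref{count} and \eqref{entropy}, the proportion of assignments that give the homotopy type of some such $Y$ is at most
\[ \exp\left(\frac{d^{\,n}}{n!}\Bigl(e\,C_0\,n^2\log n-\frac{c_3\log2}{2}\,(n-1)(n-2)(n-3)\Bigr)\right). \]
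This is less than $1$ as soon as $n$ exceeds an absolute constant. Theorem \ref{thmB} follows. \qed

\begin{proof}[Proof of Corollary \ref{coroC}]
Take $k=2$ above. Let $\mu$ be the sign distribution equal to $-$ on $V_1$ and to $+$ elsewhere. In the proof of Proposition \ref{cores}, each $c_T(v)$ is a positive multiple of $\mu(v)(1,t_v)$, where we put $t_v=\theta_T$ for $v\in V_1$. Comparing the numbers $t_v$ orients each edge, independently of $T$. This orientation $\mathcal O$ is acyclic on every simplex.

For $t_{v_0}<t_{v_1}<t_{v_2}$, the relation between the three vectors $(1,t_{v_i})$ has alternating signs. So $s\in\E([v_0,v_1,v_2])$ exactly when the signs $(-1)^{s\cdot v_i}\mu(v_i)$ alternate. This is the definition of the stable intersection $\E_\mu\cap_{\mathcal O}\E_\mu$ in \cite{Pasquereau}. The T-manifolds of Theorem \ref{thmB} with $k=2$ are therefore of this form.
\end{proof}

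\subsection{Concluding remarks}

\begin{Rem}
By \cite{BLR}, our examples satisfy the Hodge-number bounds on Betti numbers modulo $2$, and their Euler characteristic equals the signature of the corresponding complex complete intersection. They are distinguished from algebraic varieties by other invariants: the homology of an infinite cyclic cover in Theorem \ref{thmA}, and torsion in integral homology in Theorem \ref{thmB}.
\end{Rem}

\begin{Rem}
We have not computed $n_0$, and we do not know whether the exponent $1+1/n$ is optimal. In codimension $k\geq3$, our results do not decide Question \ref{question} for $n<n_0$, nor for T-curves and T-surfaces. The construction of Section \ref{sec:torsion} needs dimension at least three, since it encodes information in the torsion of the first homology group.
\end{Rem}

\end{document}
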